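\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}
\newcommand{\W}{\mathcal{W}_p(E)}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pB}[1]{\ensuremath{(\mathrm{B}_{#1})}}
\newcommand{\pC}[1]{\ensuremath{(\mathrm{C}_{#1})}}
\newcommand{\pD}[1]{\ensuremath{(\mathrm{D}_{#1})}}
\DeclareMathOperator{\Bary}{Bar}
\DeclareMathOperator{\law}{law}

\title{Necessary and Sufficient Conditions for the Existence and Consistency of Wasserstein Barycenters}
\author{Claude}
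\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(E,d)$ be a complete separable metric space and $p\geq1$. We prove that $p$-barycenters exist in the Wasserstein space $\W$ if and only if they exist in $E$, and that they are consistent in $\W$ if and only if they are consistent in $E$. No compactness, geodesic or curvature assumption is made. We also find all the exponents for which these properties pass from $r$-barycenters in $E$ to $q$-barycenters in $\W$, and we show that separability is needed for existence but not for consistency.
\end{abstract}

\section*{Introduction}

Many statistical procedures begin by averaging the observations. In a metric space the usual substitute for the average is due to Fr\'echet: a $q$-barycenter of a probability $m$ is a minimizer of
\[
y\mapsto\int d^q(y,x)\,dm(x).
\]
Before using it, one has to know that it exists, and that it is stable when $m$ is replaced by an estimate. We study these two questions when the observations are themselves probability measures on a space $E$, so that $m$ is a probability $\PP$ on the Wasserstein space $\W$.\vskip .1in

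Agueh and Carlier \cite{AC} treated finitely many measures on $\mathbb{R}^d$, and Kim and Pass \cite{KP} a general $\PP$ over a compact manifold. Le Gouic and Loubes \cite{LGL} proved existence and consistency for $q=p$ and every $\PP$ with a moment of order $p$, when $E$ is a separable locally compact geodesic space. Kroshnin \cite{Kro} considered general transport costs, with compactness assumptions on $E$. Over a Hilbert space and for $p=q=2$, existence is proved in \cite{TVS}, and consistency for Gaussian measures in \cite{MPZ,SP}. Han, Liu and Zhu \cite{HLZ} replace local compactness by a curvature condition on $E$ and a finite mean entropy for $\PP$. Jaffe \cite{Jaf} proves consistency, with only $q-1$ moments, in every separable metric space carrying a suitable weak convergence. His examples include Wasserstein and Bures--Wasserstein spaces.

For finitely many measures, the multi-marginal argument of \cite{AC,LGL} needs only a measurable choice of barycenters in $E$. For a general $\PP$, the results above give sufficient conditions, which rest on compactness supplied by the balls of $E$, by a weak topology or by an entropy bound.\vskip .1in

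We show that none of this is needed. Since $E$ embeds in $\W$ through the Dirac masses, a failure of existence or consistency in $E$ produces one in $\W$. Our main results, Theorems~\ref{th:ex} and~\ref{th:cons}, state that \emph{this is the only obstruction}, for every complete separable $E$ and every $p\geq1$. Theorems~\ref{th:exq} and~\ref{th:consq} deal with $q\neq p$. They give necessary and sufficient conditions for $q>p$. For $q<p$ we obtain only a sufficient condition: its exponent cannot be lowered, but we show that it is not necessary.

The proof enlarges $E$ by the pointwise limits of its distance functions, solves the problem there, and returns to $E$ by conditioning. The enlargement is a variant of Gromov's horofunction construction \cite{Gro} and of the types of Krivine and Maurey \cite{KM}. The conditioning extends the principle of \cite{CE,AC} that each point of a Wasserstein barycenter is a barycenter of the points matched with it. Exponents are changed by reweighting, as in Weiszfeld's algorithm.\vskip .1in

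Section~\ref{s:ex} contains the definitions and the existence theorems, and Section~\ref{s:cons} the consistency theorems. Statistical consequences are drawn in Section~\ref{s:stat}. Section~\ref{s:proofs} gives the proofs and the counterexamples, using lemmas collected in Section~\ref{s:lemmas}.

\section{Barycenters of a random measure over a Polish space}\label{s:ex}

By a \emph{Polish space} we mean a complete separable metric space $(X,d)$. We fix a base point $o$ and write $|x|=d(o,x)$. All exponents $p,q,r$ lie in $[1,\infty)$.

Two moment conventions are in use: $q$ moments, as in \cite{LGL}, or $q-1$ moments, as in \cite{Stu,Sch,Jaf}. To cover both, fix $s\in\{0,1\}$ once and for all. Let $\M_q(X)$ be the set of Borel probabilities $m$ with $\int|x|^{q-s}dm<\infty$, where $0^0=1$. Convergence in $\M_q(X)$ means weak convergence together with convergence of this moment. For $s=0$ it is convergence for the $q$-Wasserstein distance. Every statement below holds for either value of $s$.

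\begin{definition}[Barycenter]
For $m\in\M_q(X)$ set
\[
F_m^q(y)=\int\bigl(d^q(y,x)-|x|^q\bigr)dm(x),\qquad v_q(m)=\inf_XF^q_m .
\]
The minimizers of $F_m^q$ are the \emph{$q$-barycenters} of $m$, and they form the set $\Bary_q(m)$. A sequence $(y_j)$ is \emph{$q$-minimizing} for $m$ if $F_m^q(y_j)\to v_q(m)$. The space $X$ \emph{satisfies} \pB{q} if every $m\in\M_q(X)$ has a $q$-barycenter.
\end{definition}

The integral converges because of the inequality
\begin{equation}\label{eq:ab}
|a^q-b^q|\leq q|a-b|\,(b+|a-b|)^{q-1},\qquad a,b\geq0 .
\end{equation}
When $m$ has $q$ moments, subtracting $|x|^q$ does not change the minimizers.

\begin{definition}[Wasserstein space]
Let $E$ be Polish. Then $\W$ is the set of probabilities on $E$ with a finite moment of order $p$, with the distance
\[
W_p(\nu,\mu)=\Bigl(\min_{\pi\in\Gamma(\nu,\mu)}\int d^p(y,x)\,d\pi\Bigr)^{1/p},
\]
where $\Gamma(\nu,\mu)$ is the set of couplings of $\nu$ and $\mu$.
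\end{definition}

This space is Polish \cite[Theorem 6.18]{Vil}, so the first definition applies to it. We take $\delta_o$ as base point, so that $|\mu|^p=\int|x|^pd\mu$.

\begin{theorem}[Existence]\label{th:ex}
Let $E$ be a Polish space and $p\geq1$. Then $\W$ satisfies \pB{p} if and only if $E$ satisfies \pB{p}.
\end{theorem}

\begin{proof}[Sketch of proof]
Necessity is seen on Dirac masses. Sufficiency takes three steps.
\begin{itemize}
\item A minimizing sequence for $\PP$ need not be tight on $E$, but it is tight on the space $\widehat E$ of limits of distance functions. Let $H$ be a random element of $\widehat E$ whose law is a limit point.
\item Couple $H$ optimally with each $\mu$, and average over $\mu\sim\PP$ the conditional laws given $H$. This yields a random probability $M$ on $E$.
\item Replacing $H$ by a barycenter $Z\in E$ of $M$ does not increase the cost. The law of $Z$ is then a barycenter of $\PP$.\qedhere
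\end{itemize}
\end{proof}

The exponent of the barycenter need not be that of the distance. For instance, $q=1$ gives Wasserstein medians, studied for $p=1$ in \cite{CCE}.

\begin{theorem}[Existence for other exponents]\label{th:exq}
Let $E$ be a Polish space.
\begin{enumerate}
\item[(i)] If $E$ satisfies \pB{r}, with $r>p$ or $r=p\geq q$, then $\W$ satisfies \pB{q}. For every other triple $(p,q,r)$ this implication fails for some countable $E$.
\item[(ii)] Let $q\geq p$. Then $\W$ satisfies \pB{q} if and only if every $\PP\in\M_q(\W)$ carried by the Dirac masses has a $q$-barycenter. This condition is the same for all $q>p$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:banach}
Let $E$ be a separable Banach space that is the range of a norm-one projection from its bidual, such as a reflexive space, a dual space or $L^1[0,1]$. Then $\W$ satisfies \pB{q} for all $p$ and $q$.
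\end{corollary}

\begin{rem}\label{rem:C}
Being Polish and geodesic is not enough. In $E=C[0,1]$ take functions $0\leq\phi_n\leq1$ with disjoint supports and $\phi_n(1/n)=1$, and put $e_n=(-1)^n\phi_n$. For $p>1$ and $m=\sum_{n\geq1}2^{-n-1}(\delta_0+\delta_{2e_n})$ we have $\int\|y-x\|^pdm(x)\geq1$, and $y=e_1+\dots+e_N$ approaches this bound. Equality forces $\|y\|=\|y-2e_n\|=1$, hence $y(1/n)=(-1)^n$ for all $n$, which contradicts continuity. So \pB{p} fails in $C[0,1]$ and in its Wasserstein space.
\end{rem}

\section{Consistency along a sequence of measures}\label{s:cons}

\begin{definition}[Consistency]
Consider all sequences $m_j\to m$ in $\M_q(X)$ and $y_j\in\Bary_q(m_j)$. The space $X$ \emph{satisfies} \pC{q} if $(y_j)$ is always relatively compact. It \emph{satisfies} \pD{q} if always $d(y_j,\Bary_q(m))\to0$.
\end{definition}

Limit points of $(y_j)$ automatically belong to $\Bary_q(m)$, by Lemma~\ref{lem:stab}. So \pC{p} for $\W$, with $s=0$, is the conclusion of the consistency theorem of \cite{LGL}. Property \pD{q} also allows noncompact sets of barycenters. Lemma~\ref{lem:var} shows that $\pC{q}\Rightarrow\pD{q}\Rightarrow\pB{q}$.

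\begin{theorem}[Consistency]\label{th:cons}
Let $E$ be a Polish space and $p\geq1$. Then $\W$ satisfies \pC{p} if and only if $E$ does, and $\W$ satisfies \pD{p} if and only if $E$ does.
\end{theorem}

\begin{proof}[Sketch of proof]
Again there are three steps.
\begin{itemize}
\item A variational principle shows that both properties can be read on the minimizing sequences of a fixed measure.
\item A minimizing sequence for $\PP$ has a subsequence made of the laws of random points $Y_j$ which, almost surely, form a minimizing sequence for the random measure $M$.
\item The hypothesis on $E$ applies to $(Y_j)$ almost surely, and uniform integrability carries the conclusion to the laws.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}[Consistency for other exponents]\label{th:consq}
Let $E$ be a Polish space.
\begin{enumerate}
\item[(i)] If $E$ satisfies \pC{r} with $r\geq p$, then $\W$ satisfies \pC{q} for every $q$. If $r<p$, there is a countable $E$ satisfying \pC{r} such that $\W$ satisfies \pB{q} for no $q$.
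\item[(ii)] If $q\geq p$, then $\W$ satisfies \pC{q} if and only if $E$ satisfies \pC{p}. On the other hand, for $p>1$ there is a countable $E$ without \pB{p} such that $\W$ satisfies \pC{q} for all $q<p$.
\end{enumerate}
\end{theorem}

Following \cite{Jaf}, call a notion of sequential convergence $\rightharpoonup$ on $E$ a \emph{weak convergence} if it has three properties: bounded sequences have convergent subsequences; $y_j\rightharpoonup y$ implies $d(y,x)\leq\liminf d(y_j,x)$ for all $x$; and $y_j\rightharpoonup y$ together with $d(y_j,x)\to d(y,x)$ for one $x$ implies $d(y_j,y)\to0$. Proper spaces, uniformly convex Banach spaces and Hadamard spaces have one \cite[Section 2.2]{Jaf}. So does $\ell^1$, with coordinatewise convergence of bounded sequences.

\begin{corollary}\label{cor:weak}
If a Polish space $E$ has a weak convergence, then $\W$ satisfies \pC{q} for all $p$ and $q$. The same holds for all iterated Wasserstein spaces over $E$.
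\end{corollary}

The uniqueness criterion of \cite{LGL} then extends to infinite dimension. A measure on a Hilbert space is \emph{regular} if it vanishes on Gaussian null sets \cite[Section 6.2]{AGS}.

\begin{proposition}\label{prop:hilbert}
Let $E$ be a separable Hilbert space and $1<p\leq q$. Suppose that $\PP\in\M_q(\W)$ gives positive mass to a Borel set of regular measures. Then $\PP$ has exactly one $q$-barycenter, and it is the $W_p$-limit of the $q$-barycenters of any sequence $\PP_j\to\PP$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:weak} only uniqueness is in question. For regular $\mu$, every optimal plan from $\mu$ is induced by a map \cite[Theorem 6.2.10]{AGS}. The average of optimal plans from $\mu$ to two distinct measures is not induced by a map. Hence the convex function $\nu\mapsto W_p^p(\nu,\mu)$ is strictly convex, and so is $F^q_\PP$.
\end{proof}

Two further results delimit our hypotheses. The first concerns separability.

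\begin{proposition}\label{prop:nonsep}
Let $E$ be complete but not necessarily separable, and consider only measures concentrated on separable sets. The equivalence for \pC{p} in Theorem~\ref{th:cons} remains true. Theorem~\ref{th:ex} becomes false, for every $p$.
\end{proposition}

The second says what survives when nothing is assumed on the barycenters of $E$. Statements of this kind are classical consequences of variational principles \cite{BZ}. See \cite{HL} for the density of uniqueness among measures that have a barycenter.

\begin{proposition}\label{prop:generic}
For every Polish space $E$ and all $p,q$, there is a dense $G_\delta$ set of $\PP\in\M_q(\W)$ that have a unique $q$-barycenter, which is the limit of any $q$-barycenters of any sequence $\PP_j\to\PP$.
\end{proposition}

\section{Statistical applications}\label{s:stat}

\subsection*{Two sampling schemes}

Assume that $E$ satisfies \pC{p} and that $q$ is arbitrary, or that $E$ satisfies \pD{p} and $q=p$. By Theorems~\ref{th:cons} and~\ref{th:consq}, $\PP_j\to\PP$ in $\M_q(\W)$ implies
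\begin{equation}\label{eq:lln}
\sup_{\nu\in\Bary_q(\PP_j)}W_p\bigl(\nu,\Bary_q(\PP)\bigr)\longrightarrow0 ,
\end{equation}
and all these sets are nonempty. This covers the two schemes considered in \cite{LGL}.

In the first, one observes independent measures $\mu_1,\mu_2,\dots$ with law $\PP$, and $\PP_j=\frac1j\sum_{i\leq j}\delta_{\mu_i}$. Varadarajan's theorem and the scalar law of large numbers give $\PP_j\to\PP$ almost surely. Thus \eqref{eq:lln} is a strong law of large numbers. For the spaces of Corollary~\ref{cor:weak} one may take $s=1$, so it needs only $\int|\mu|^{q-1}d\PP<\infty$, and no moment at all for medians.

In the second, $\PP=\sum_{i\leq J}\lambda_i\delta_{\mu_i}$ is fixed and each $\mu_i$ is known through the empirical measure $\mu_i^j$ of a sample of size $j$. Then $W_p(\mu_i^j,\mu_i)\to0$ almost surely, and \eqref{eq:lln} holds almost surely for $\PP_j=\sum_i\lambda_i\delta_{\mu_i^j}$.

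\subsection*{Consequences for modelling}

Whether distributions of objects can be averaged is decided entirely by the objects themselves. Laws of random curves can be averaged consistently if the curves are compared in an $L^r$ norm with $1<r<\infty$. In the $L^1$ norm barycenters still exist. In the uniform norm they may fail to exist, by Remark~\ref{rem:C}.

Exact minimization is not required either. By Lemmas~\ref{lem:stab} and~\ref{lem:var}, the convergence in \eqref{eq:lln} also holds for any $\nu_j$ with $F^q_{\PP_j}(\nu_j)-v_q(\PP_j)\to0$, such as the output of a numerical solver with vanishing tolerance.

\section{Proofs}\label{s:proofs}

Identify a point $y$ of a Polish space $X$ with the function $d(y,\cdot)$, and let $\widehat X$ be the closure of $X$ for pointwise convergence. We call its elements \emph{profiles}. The criterion extends to them by $F_m^q(h)=\int(h^q-|x|^q)\,dm$. Their basic properties are in Lemma~\ref{lem:prof}.

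Random variables are defined on $\Omega=[0,1]$ with Lebesgue measure. We use the following selection theorem \cite[Theorems 18.1 and 21.10]{Kec}: if $S$ is a Borel subset of $\Omega\times X$, its projection on $\Omega$ is Lebesgue measurable, and on this projection there is a Lebesgue measurable map with graph in $S$. Measurable maps are made Borel by a change on a null set.

\subsection*{Reduction to the base space}

The next proposition assumes nothing about barycenters in $E$.

\begin{proposition}\label{prop:red}
Let $E$ be Polish and let $(\nu_j)$ be $p$-minimizing for $\PP\in\M_p(\W)$. Along a subsequence, $\nu_j$ converges to a profile $g$ of $\W$, and there exist
\begin{itemize}
\item random points $Y_j$ with laws $\nu_j$, converging a.s.\ in $\widehat E$ to a random profile $H$,
\item a Borel family $k_{\mu,h}$ of probabilities on $E$, indexed by $\W\times\widehat E$,
\end{itemize}
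such that the following holds with $M=\int k_{\mu,H}\,d\PP(\mu)$.
\begin{enumerate}
\item[(a)] For $\PP$-a.e.\ $\mu$, $\EE k_{\mu,H}=\mu$ and $g^p(\mu)=\EE\int H^p\,dk_{\mu,H}$.
\item[(b)] The variables $|Y_j|^p$ are uniformly integrable. In particular, if $H\in E$ a.s., then $(\nu_j)$ converges in $\W$.
\item[(c)] Almost surely, $M\in\M_p(E)$ and $H$ minimizes $F^p_M$, so that $(Y_j)$ is $p$-minimizing for $M$.
\item[(d)] If a random point $Z$ belongs to $\Bary_p(M)$ a.s., then $\law(Z)$ belongs to $\W$ and is a $p$-barycenter of $\PP$.
\end{enumerate}
\end{proposition}

\begin{proof}
We omit the exponent $p$ from $F$ and $v$.

\emph{Step 1: the limit.} By Lemma~\ref{lem:stab}, $(\nu_j)$ is bounded in $\W$. The sets $\{h(o)\leq R\}$ are compact, so Markov's inequality shows that $(\nu_j)$ is tight on $\widehat E$. Along a subsequence, $\nu_j\to\hat\nu$ weakly on $\widehat E$, $|\nu_j|^p\to L$, and $W_p(\nu_j,\cdot)\to g$ pointwise. Then $F_\PP(g)=v(\PP)$. Skorokhod's theorem provides $Y_j$ and $H$, with $\law(H)=\hat\nu$. By Fatou's lemma,
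\[
A:=L-\EE H(o)^p\geq0 .
\]
Set $T(\mu)=\min_{\pi\in\Gamma(\hat\nu,\mu)}\int h(x)^p\,d\pi(h,x)$. We claim that
\begin{equation}\label{eq:low}
g^p(\mu)\geq A+T(\mu)\qquad\text{for all }\mu\in\W .
\end{equation}
Indeed, optimal plans $\pi_j\in\Gamma(\nu_j,\mu)$ are tight on $\widehat E\times E$, and a subsequence converges to some $\pi\in\Gamma(\hat\nu,\mu)$. The function $c(h,x)=h(x)^p-h(o)^p$ is continuous. By \eqref{eq:ab} and Young's inequality, $|c|\leq\varepsilon h(o)^p+C_\varepsilon|x|^p$ for every $\varepsilon>0$. Under $\pi_j$ the mean of $h(o)^p$ is bounded and the law of $x$ is fixed, so $c$ is uniformly integrable. Therefore
\[
g^p(\mu)=\lim\Bigl(|\nu_j|^p+\int c\,d\pi_j\Bigr)=L+\int c\,d\pi=A+\int h(x)^pd\pi ,
\]
which proves \eqref{eq:low}.

\emph{Step 2: conditioning.} For a continuous nonnegative cost on Polish spaces, optimal plans can be chosen measurably in the marginals \cite[Corollary 5.22]{Vil}. Let $\pi_\mu$ be such a choice for $T(\mu)$. The $(\mu,h)$-marginal of $\PP(d\mu)\pi_\mu(dh,dx)$ is $\PP\otimes\hat\nu$. Disintegrating over it gives $k$ such that $\pi_\mu=\hat\nu(dh)k_{\mu,h}(dx)$ for $\PP$-a.e.\ $\mu$. For these $\mu$,
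\[
\EE k_{\mu,H}=\mu,\qquad \EE\int H^pdk_{\mu,H}=T(\mu).
\]
Jensen's inequality gives $\EE\int|x|^{p-s}dM\leq\int|\mu|^{p-s}d\PP<\infty$, so $M\in\M_p(E)$ a.s.

Let $G$ be any random profile with $\gamma=(\EE G(o)^p)^{1/p}<\infty$. By \eqref{eq:ab} and H\"older's inequality,
\[
\EE\int\bigl|G(x)^p-|x|^p\bigr|\,dk_{\mu,H}(x)\leq p\gamma(|\mu|+\gamma)^{p-1},
\]
which is $\PP$-integrable. Fubini's theorem thus gives
\begin{equation}\label{eq:fub}
\EE F_M(G)=\int\Bigl(\EE\int G^pdk_{\mu,H}-|\mu|^p\Bigr)d\PP(\mu).
\end{equation}
If $G=Z$ takes its values in $E$, then $\EE[\delta_Z\otimes k_{\mu,H}]$ is a coupling of $\law(Z)$ and $\mu$. Hence
\begin{equation}\label{eq:comp}
F_\PP(\law(Z))\leq\EE F_M(Z)\qquad\text{whenever }\EE|Z|^p<\infty .
\end{equation}

\emph{Step 3: comparison.} Let $(e_i)_{i\geq0}$ be dense in $E$, with $e_0=o$. Let $Z_n$ be the first of $e_0,\dots,e_n$ at which $F_M$ is smallest. Then $0\geq F_M(Z_n)\downarrow v(M)$, so \eqref{eq:comp} and monotone convergence give $v(\PP)\leq\EE v(M)$. Using \eqref{eq:fub} with $G=H$, and then \eqref{eq:low}, we obtain
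\[
v(\PP)\leq\EE v(M)\leq\EE F_M(H)=\int\bigl(T(\mu)-|\mu|^p\bigr)d\PP\leq v(\PP)-A .
\]
So $A=0$ and equality holds throughout. This gives $T=g^p$ $\PP$-a.e.\ and $F_M(H)=v(M)$ a.s., which proves (a) and (c). Since $A=0$, Scheff\'e's lemma gives $|Y_j|^p\to H(o)^p$ in $L^1$. If $H\in E$ a.s., then $d(Y_j,H)\to0$ a.s., hence in $L^p$. This proves (b).

For (d), let $Z^n=Z$ if $|Z|\leq n$, and $Z^n=o$ otherwise. Then $F_M(Z^n)\leq0$, so $F_\PP(\law(Z^n))\leq0$ by \eqref{eq:comp}. The set $\{F_\PP\leq0\}$ is bounded by Lemma~\ref{lem:stab}, so $\EE|Z|^p=\lim\EE|Z^n|^p<\infty$. Finally, \eqref{eq:comp} gives $F_\PP(\law(Z))\leq\EE v(M)=v(\PP)$.
\end{proof}

\subsection*{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{th:ex} and~\ref{th:cons}]
We use the characterizations of \pC{p} and \pD{p} in Lemma~\ref{lem:var}.

\emph{Necessity.} Let $m\in\M_p(E)$ and let $\delta_\#m$ be its image under $x\mapsto\delta_x$. As in \cite{KP2}, Fubini's theorem gives
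\begin{equation}\label{eq:dirac}
F^p_{\delta_\#m}(\nu)=\int F^p_m(y)\,d\nu(y).
\end{equation}
So the $p$-barycenters of $\delta_\#m$ are the elements of $\W$ carried by $\Bary_p(m)$. In particular $W_p(\delta_y,\Bary_p(\delta_\#m))=d(y,\Bary_p(m))$. Moreover, $(\delta_{y_j})$ is $p$-minimizing for $\delta_\#m$ when $(y_j)$ is for $m$. Each of \pB{p}, \pC{p}, \pD{p} therefore passes from $\W$ to $E$.

\emph{Sufficiency.} Let $(\nu_j)$ be $p$-minimizing for $\PP$ and apply Proposition~\ref{prop:red}. The function $F^p_M(z)$ is measurable in $\omega$ and continuous in $z$, so the set $\{(\omega,z):z\in\Bary_p(M)\}$ is Borel.

If $E$ satisfies \pB{p}, the selection theorem gives $Z\in\Bary_p(M)$ a.s. By (d), $\PP$ has a barycenter.

If $E$ satisfies \pC{p}, then $H\in E$ a.s.\ by (c), and the subsequence converges by (b).

If $E$ satisfies \pD{p}, then $D_j=d(Y_j,\Bary_p(M))$ is finite and tends to $0$ a.s., by (c). It is measurable, because $\{D_j<t\}$ is the projection of a Borel set. Select $Z_j\in\Bary_p(M)$ with $d(Y_j,Z_j)\leq D_j+1/j$. Then $d(Y_j,Z_j)\leq|Y_j|+|Z_1|+1$, so $d^p(Y_j,Z_j)$ is uniformly integrable by (b) and (d). Hence $W_p(\nu_j,\law(Z_j))\to0$ along the subsequence, and $\law(Z_j)\in\Bary_p(\PP)$ by (d).

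The last two arguments apply to every subsequence of $(\nu_j)$, which gives \pC{p} and \pD{p} for $\W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exq}]
The case $r=p\geq q$ follows from Theorem~\ref{th:ex} and Lemma~\ref{lem:raise} applied in $\W$. The case $q=p$ of (ii) follows from \eqref{eq:dirac} and Theorem~\ref{th:ex}. For the other positive statements, consider the following condition.
\begin{quote}
(R) For every $m\in\M_p(E)$ and every minimizer $h\in\widehat E$ of $F^p_m$, there is $\rho\in\W$ with $W_p(\rho,\delta_x)=h(x)$ for $m$-a.e.\ $x$.
\end{quote}
When $h\in E$ one can take $\rho=\delta_h$, so only the case $h\notin E$ has to be checked.

If $E$ satisfies \pB{r} with $r>p$, Lemma~\ref{lem:raise} gives (R) with $\rho$ a Dirac mass.

Suppose next that the condition of (ii) holds for some $q>p$. Given $m$ and a minimizer $h\notin E$, take points $y_j\to h$. By \eqref{eq:dirac}, a subsequence of $(\delta_{y_j})$ converges to a profile $g$ of $\W$ that minimizes $F^p_{\delta_\#m}$, and $g(\delta_x)=h(x)$. We have $g\notin\W$, since $(y_j)$ has no Cauchy subsequence. Apply Lemma~\ref{lem:raise} in $\W$ with exponents $p<q$. The reweighted measure is carried by the Dirac masses, so it has a $q$-barycenter $\rho$, and $W_p(\rho,\delta_x)=h(x)$ $m$-a.e. Thus (R) holds.

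It remains to show that (R) implies \pB{q} in $\W$ for every $q$. Let $\PP\in\M_q(\W)$ and let $g$ be a profile minimizing $F^q_\PP$. We may assume $g\notin\W$. By Lemma~\ref{lem:lin}, $g$ minimizes $F^p_{\PP'}$ for some $\PP'$ equivalent to $\PP$. Apply Proposition~\ref{prop:red} to $\PP'$ and a sequence $\nu_j\to g$. By (c), (R) and the selection theorem, there is a random $\rho\in\W$ with
\[
\int\bigl|W_p(\rho,\delta_x)-H(x)\bigr|\,dM(x)=0\quad\text{a.s.}
\]
For $\PP'$-a.e.\ $\mu$, the same identity then holds a.s.\ with $k_{\mu,H}$ in place of $M$. By (a), $\EE[\rho\otimes k_{\mu,H}]$ is a coupling of $\nu=\EE\rho$ and $\mu$ with cost $g^p(\mu)$. Hence $\nu\in\W$ and $W_p(\nu,\cdot)\leq g$ $\PP$-a.e., so $\nu$ is a $q$-barycenter of $\PP$.

The triples with $r<p$ are excluded by Example~\ref{ex:low} below, and those with $r=p<q$ by Example~\ref{ex:high}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:consq}]
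If $E$ satisfies \pC{r} with $r\geq p$, it satisfies \pC{p} by Lemma~\ref{lem:raise}, and so does $\W$ by Theorem~\ref{th:cons}. By Lemma~\ref{lem:lin}, a profile $g\notin\W$ minimizing some $F^q_\PP$ would minimize some $F^p_{\PP'}$, which Lemma~\ref{lem:var} forbids. So $\W$ satisfies \pC{q}.

Conversely, if $\W$ satisfies \pC{q} with $q\geq p$, it satisfies \pC{p} by Lemma~\ref{lem:raise}, and so does $E$. The two counterexamples are Examples~\ref{ex:low} and~\ref{ex:flat}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:banach} and~\ref{cor:weak}]
Let $h\in\widehat E$ minimize $F^r_m$, and take points $y_j\to h$.

In the Banach case, let $y^{**}$ be a weak$^*$ cluster point of $(y_j)$ in the bidual and let $\Pi$ be the projection. Then $\|\Pi y^{**}-x\|\leq\|y^{**}-x\|\leq h(x)$ for all $x\in E$, so $\Pi y^{**}$ is a barycenter. Thus $E$ satisfies \pB{r} for all $r$, and Theorem~\ref{th:exq} applies.

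In the second case, property \pC{r} for $E$ is the theorem of \cite{Jaf}, and we recall the argument. Along a subsequence $y_j\rightharpoonup y$, so $d(y,\cdot)\leq h$. By minimality there is equality at some point, hence $y_j\to y$ and $h\in E$. Theorem~\ref{th:consq} now applies, and it can be iterated.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonsep}]
Lemma~\ref{lem:stab}, the characterization of \pC{p} by minimizing sequences, and \eqref{eq:dirac} do not use separability of the space. So it suffices to assume \pC{p} for $E$ and to show that a sequence $(\nu_j)$ that is $p$-minimizing for $\PP$ is relatively compact.

Choose a countable set $S_0\ni o$ whose closure carries every $\nu_j$ and $\PP$-a.e.\ $\mu$. Form $S_{n+1}$ by adding to $S_n$ a $p$-minimizing sequence for each finitely supported measure on $S_n$ with rational weights. Let $E_0$ be the closure of $\bigcup_nS_n$. These measures are dense in $\M_p(E_0)$, so Lemma~\ref{lem:stab} gives $\inf_{E_0}F^p_m=\inf_EF^p_m$ for all $m\in\M_p(E_0)$. The Polish space $E_0$ therefore inherits \pC{p}. Since $(\nu_j)$ is minimizing in $\mathcal{W}_p(E_0)$, it is relatively compact by Theorem~\ref{th:cons}.

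The failure of Theorem~\ref{th:ex} is Example~\ref{ex:nonsep}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
We argue in an arbitrary Polish space $X$. Let $U_n$ be the set of $m\in\M_q(X)$ for which $\{F_m^q\leq v_q(m)+\eta\}$ has diameter less than $1/n$ for some $\eta>0$. It is open by Lemma~\ref{lem:stab}. If $m\in\bigcap_nU_n$, all its minimizing sequences converge to one point, which gives the stated properties.

For density, fix $m$ and take $m_j\to m$ with a bounded sequence $z_j\in\Bary_q(m_j)$, as in the proof of Lemma~\ref{lem:var}. Then $m_j'=(1-\frac1j)m_j+\frac1j\delta_{z_j}$ tends to $m$. It lies in every $U_n$, because $F^q_{m'_j}(y)-F^q_{m'_j}(z_j)\geq d^q(y,z_j)/j$.
\end{proof}

\subsection*{Counterexamples}

The spaces below are bounded, so the choice of $s$ is irrelevant and we do not subtract $|x|^q$. Distances between distinct points equal $2$ unless specified. In the first three examples all nonzero distances lie in $[1,2]$, so $d$ is a complete metric, and $\widehat E$ has exactly one element $h$ outside $E$.

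\begin{example}[$r<p$]\label{ex:low}
Choose $\ell_k$ strictly decreasing to $\ell$, with $2^{1-1/r}<\ell<\ell_1<2^{1-1/p}$. Let $E=\{a,b,y_1,y_2,\dots\}$ with $d(y_k,a)=d(y_k,b)=\ell_k$. Then $h(a)=h(b)=\ell$ and $h(y_k)=2$.

The profile $h$ never minimizes $F^r_m$. If $m(\{a,b\})>0$, the heavier of $a$ and $b$ does strictly better, because $\ell^r>2^{r-1}$. Otherwise any atom of $m$ does. So $E$ satisfies \pC{r}.

Let $\PP$ be the law of $\mu_t=t\delta_a+(1-t)\delta_b$, with $t$ uniform on $[0,1]$. For every $\nu$,
\[
W_p^p(\nu,\mu_t)=\sum_k\nu(y_k)\ell_k^p+2^p\operatorname{dist}\bigl(t,[\nu(a),1-\nu(b)]\bigr).
\]
If $\nu$ charges some $y_k$, the shift $y_k\mapsto y_{k+1}$ lowers this for every $t$. So a $q$-barycenter would be some $\mu_\alpha$, and $\alpha=1/2$ is the best choice. Put $\theta=q/p$ and $\beta=(\ell_1/2)^p<1/2$. The cost of $(1-\varepsilon)\mu_{1/2}+\varepsilon\delta_{y_1}$ is $2^qG(\varepsilon)$, where
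\[
G(\varepsilon)=\varepsilon(\beta\varepsilon)^\theta+2\int_{\beta\varepsilon}^{1/2-(1/2-\beta)\varepsilon}u^\theta du .
\]
Since $G'(0)=-2^{1-\theta}(1/2-\beta)<0$, the measure $\mu_{1/2}$ is not optimal. Hence $\PP$ has no $q$-barycenter, whatever $q$.
\end{example}

The next two examples have the form $E=\{x_1,x_2,x_3\}\cup\{y_t:t\in I\}$, with $c=6/5$ and
\[
\bigl(d^p(y_t,x_i)\bigr)_{i=1,2,3}=\bigl(c+t+\psi(t),\;c-t+\psi(t),\;c\bigr).
\]
Here $h^p(x_i)=c$ and $h(y_t)=2$. The function $\phi=\frac13\sum_id^p(\cdot,x_i)$ satisfies $\phi(x_i)\geq4/3>c$ and $\phi(y_t)=c+\frac23\psi(t)$.

\begin{example}[$r=p<q$]\label{ex:high}
Let $I=\{-\frac1{10}\}\cup\{\frac1n:n\geq10\}$, with $\psi(-\frac1{10})=0$ and $\psi(t)=t^4$ for $t>0$. For any $m$,
\[
F^p_m(y_t)-F^p_m(h)\leq t\,\bigl(m(x_1)-m(x_2)\bigr)+\psi(t).
\]
The right side is nonpositive for $t=-\frac1{10}$ if $m(x_1)\geq m(x_2)$, and for small $t>0$ otherwise. So $E$ satisfies \pB{p}.

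Let $\PP$ be uniform on $\delta_{x_1},\delta_{x_2},\delta_{x_3}$. By Jensen's inequality,
\[
\frac13\sum_iW_p^q(\nu,\delta_{x_i})\geq\Bigl(\int\phi\,d\nu\Bigr)^{q/p}\geq c^{q/p},
\]
and $\delta_{y_t}$ approaches this bound as $t\to0$. The second inequality is strict unless $\nu=\delta_{y_{-1/10}}$, and then the first is strict. So $\PP$ has no $q$-barycenter.
\end{example}

\begin{example}[$q<p$]\label{ex:flat}
Let $I=\{\pm\frac1n:n\geq10\}$ and $\psi(t)=t^4$. Since $\phi$ does not attain its infimum $c$, the space $E$ fails \pB{p}. We show that $\W$ satisfies \pC{q} for $q<p$.

Suppose that a profile $g\notin\W$ minimizes $F^q_\PP$. It lies between two positive constants. Apply Proposition~\ref{prop:red} to the measure $\PP'$ of Lemma~\ref{lem:lin} and a sequence $\nu_j\to g$. By (b), the event $\{H=h\}$ has probability $\varepsilon>0$. Write $k_\mu=k_{\mu,h}$, $\Delta(\mu)=k_\mu(x_1)-k_\mu(x_2)$ and $\theta=q/p<1$.

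Let $\nu^t$ be the law of $H$ with the atom at $h$ moved to $y_t$. By (a), $W_p^p(\nu^t,\cdot)\leq g^p+\varepsilon(t\Delta+t^4)$ $\PP$-a.e. Minimality of $g$ then gives
\[
\int\bigl(g^p+\varepsilon(t\Delta+t^4)\bigr)^\theta d\PP\geq\int g^q\,d\PP,\qquad t\in I .
\]
Adding these inequalities for $t$ and $-t$ and expanding at $t=0$, we find $\theta(\theta-1)\int g^{q-2p}\Delta^2d\PP\geq0$. So $k_\mu(x_1)=k_\mu(x_2)=:\alpha(\mu)$ a.e.

Now use the competitor $\frac12(\nu^t+\nu^{-t})$ with $t>0$. Send the mass moved to $y_{\pm t}$ according to $k_\mu\pm\alpha(\mu)(\delta_{x_2}-\delta_{x_1})$. The resulting coupling with $\mu$ costs at most $g^p+\varepsilon(t^4-2\alpha t)$, and a first order expansion gives $\alpha=0$ a.e. Thus on $\{H=h\}$ the measure $M$ charges neither $x_1$ nor $x_2$. But $d(x_3,\cdot)<h$ at all other points, which contradicts (c).
\end{example}

\begin{example}[A nonseparable space]\label{ex:nonsep}
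Let $K=[0,1]\times\{1,2,3\}$ and $E=K\cup\{c_t:t\in[0,1]\}$, with
\[
d((t,i),(u,i))=|t-u|,\qquad d(c_t,(u,i))=1+|t-u| .
\]
This is a complete metric space. For every $m$ concentrated on a separable set, $F^p_m$ attains its minimum on the compact set $K$. The function
\[
t\mapsto F^p_m(c_t)=\int_K(1+|t-u|)^p\,dm(u,i)+2^p\bigl(m(E\setminus K)-m(c_t)\bigr)
\]
is lower semicontinuous on $[0,1]$, so it also attains its minimum. Hence $E$ satisfies \pB{p}.

Let $\mu_i$ be Lebesgue measure on $[0,1]\times\{i\}$. Then
\[
\frac13\sum_iW_p^p(\nu,\mu_i)\geq\frac43\nu(K)+\nu(E\setminus K)\geq1,
\]
and the uniform measures on $\{c_{k/n}:1\leq k\leq n\}$ approach this bound. Equality would force $\nu$ to be carried by countably many points $c_t$, each of them sent to $(t,i)$. This is impossible, since $\mu_i$ has no atom.
\end{example}

\section{Technical lemmas}\label{s:lemmas}

Throughout this section $X$ is a Polish space.

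\begin{lemma}[Profiles]\label{lem:prof}
\begin{enumerate}
\item[(i)] The space $\widehat X$ is separable and completely metrizable, the sets $\{h:h(o)\leq R\}$ are compact, and $(h,x)\mapsto h(x)$ is continuous. The subset $X$ is Borel and carries its original topology.
\item[(ii)] Profiles are nonnegative and $1$-Lipschitz, with $\bigl|h(x)-|x|\bigr|\leq h(o)$. If $h\notin X$, then $h(x)/(1+|x|)$ lies between two positive constants.
\item[(iii)] For $m\in\M_q(X)$, the function $F^q_m$ is continuous on $\widehat X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertions of (ii) hold for points and pass to limits. Restriction to a countable dense set therefore identifies $\widehat X$ with a closed subset of $\mathbb{R}^{\mathbb{N}}$. This gives the first sentence of (i). If $y_j\to y\in X$ in $\widehat X$, evaluating at $y$ gives $d(y_j,y)\to0$. So $X$ carries its own topology and, being complete, is a $G_\delta$.

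If $y_j\to h$, then $\limsup_{i,j}d(y_i,y_j)\leq2\inf h$. So $\inf h=0$ implies $h\in X$. Otherwise $\max(\inf h,|x|-h(o))\leq h(x)\leq h(o)+|x|$ completes (ii). Part (iii) follows from \eqref{eq:ab} and dominated convergence.
\end{proof}

\begin{lemma}[Stability of the criterion]\label{lem:stab}
Let $m_j\to m$ in $\M_q(X)$. Then $F^q_{m_j}\to F^q_m$ uniformly on bounded sets, and $F^q_{m_j}(y)\to\infty$ as $|y|\to\infty$, uniformly in $j$. Consequently $v_q$ is finite and continuous, minimizing sequences are bounded, and any $(y_j)$ with $F^q_{m_j}(y_j)-v_q(m_j)\to0$ is $q$-minimizing for $m$.
\end{lemma}

\begin{proof}
Take $\xi_j\to\xi$ a.s., with laws $m_j$ and $m$. The variables $|\xi_j|^{q-1}$ are uniformly integrable. For $|y|\leq R$, the functions $x\mapsto d^q(y,x)-|x|^q$ are equicontinuous and bounded by $qR(|x|+R)^{q-1}$. Vitali's theorem gives the uniform convergence.

Next choose $R$ such that $m_j(|x|\leq R)\geq\frac34$ and $q\int_{|x|>R}|x|^{q-1}dm_j\leq\frac14$ for all $j$. By convexity, $d^q(y,x)-|x|^q\geq-q|y||x|^{q-1}$. So for $|y|\geq2R$,
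\[
F^q_{m_j}(y)\geq\tfrac34\bigl((|y|-R)^q-R^q\bigr)-\tfrac14|y| ,
\]
and the right side tends to infinity. The remaining assertions follow from these two facts.
\end{proof}

In particular $F^q_m$ always has a minimizer on $\widehat X$. Its minimizers there are exactly the limits of $q$-minimizing sequences.

\begin{lemma}[Consistency and minimizing sequences]\label{lem:var}
Property \pC{q} holds if and only if every $q$-minimizing sequence of every $m\in\M_q(X)$ is relatively compact. Equivalently, every minimizer of every $F^q_m$ on $\widehat X$ lies in $X$. Property \pD{q} holds if and only if every such sequence satisfies $d(y_j,\Bary_q(m))\to0$. Hence $\pC{q}\Rightarrow\pD{q}\Rightarrow\pB{q}$.
\end{lemma}

\begin{proof}
The two conditions stated for \pC{q} are equivalent by Lemma~\ref{lem:prof}. The conditions on minimizing sequences are sufficient by Lemma~\ref{lem:stab}.

For necessity we use the Borwein--Preiss principle \cite{BP}, in the form \cite[Theorem 2.5.2]{BZ} with gauge $d^q$ and weights $\sqrt\varepsilon\,2^{-i-1}$. It reads as follows. Let $f$ be continuous and bounded below on a complete metric space, and let $f(y)\leq\inf f+\varepsilon$. Then there are points $z$ and $(x_i)_{i\geq0}$, with $d^q(y,z)\leq2\sqrt\varepsilon$ and $d^q(x_i,z)\leq2\sqrt\varepsilon$, such that $z$ minimizes $f+\sqrt\varepsilon\sum_i2^{-i-1}d^q(\cdot,x_i)$.

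Let $(y_j)$ be $q$-minimizing for $m$. Apply the principle to $f=F^q_m$, $y=y_j$ and suitable $\varepsilon_j\to0$. We get points $z_j$ with $d(y_j,z_j)\to0$, and probabilities $\sigma_j$ carried by a fixed bounded set, such that $z_j$ is a $q$-barycenter of
\[
m_j=\frac{m+\sqrt{\varepsilon_j}\,\sigma_j}{1+\sqrt{\varepsilon_j}} .
\]
Since $m_j\to m$, property \pC{q} or \pD{q} applies to $(z_j)$, and its conclusion passes to $(y_j)$.
\end{proof}

\begin{lemma}[Raising the exponent]\label{lem:raise}
Let $1\leq a<b$ and $m\in\M_a(X)$, and let $h\in\widehat X\setminus X$ minimize $F^a_m$. Let $m'$ be the probability proportional to $h^{a-b}m$. Then $m'\in\M_b(X)$, $h$ minimizes $F^b_{m'}$, and every minimizer of $F^b_{m'}$ equals $h$ $m$-a.e. Consequently $\pB{b}\Rightarrow\pB{a}$ and $\pC{b}\Rightarrow\pC{a}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:prof}(ii) gives $m'\in\M_b(X)$. For any profile $u$, strict convexity gives
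\[
(u^b-h^b)h^{a-b}\geq\frac ba(u^a-h^a),
\]
with equality only where $u=h$. The $m$-integral of the right side is nonnegative, which proves the claims on $F^b_{m'}$. A $b$-barycenter of $m'$ is thus an $a$-barycenter of $m$, which gives the first implication. The second follows from Lemma~\ref{lem:var}.
\end{proof}

\begin{lemma}[Linearization in the Wasserstein space]\label{lem:lin}
Let $\PP\in\M_q(\W)$, and let $g\notin\W$ be a profile of $\W$ minimizing $F^q_\PP$. Let $\PP'$ be the probability proportional to $g^{q-p}\PP$. Then $\PP'\in\M_p(\W)$, and $g$ minimizes $F^p_{\PP'}$.
\end{lemma}

\begin{proof}
Since $g(\mu)$ is comparable to $1+|\mu|$ and $q-p\leq q-s$, the probability $\PP'$ is well defined and belongs to $\M_p(\W)$. Take $\nu_j\to g$, fix $\nu\in\W$ and put $u=W_p(\nu,\cdot)$. Mixing optimal plans gives
\[
W_p\bigl((1-t)\nu_j+t\nu,\cdot\bigr)\leq\bigl((1-t)W_p^p(\nu_j,\cdot)+tu^p\bigr)^{1/p}.
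\]
The right side tends to $u_t=((1-t)g^p+tu^p)^{1/p}$, and it differs from $|\mu|$ by a uniformly bounded amount. Minimality of $g$ and dominated convergence give $\int(u_t^q-g^q)\,d\PP\geq0$.

The function $|u-g|$ is bounded and $\inf g>0$. So for $t\leq1/2$, $u_t$ is comparable to $g$ and $|u_t^q-g^q|\leq Ct\,g^{q-1}$. Dividing by $t$ and letting $t\to0$, we obtain $\int g^{q-p}(u^p-g^p)\,d\PP\geq0$, that is, $F^p_{\PP'}(\nu)\geq F^p_{\PP'}(g)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} M. Agueh and G. Carlier. Barycenters in the Wasserstein space. \emph{SIAM J. Math. Anal.} 43 (2011), 904--924.
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed. Birkh\"auser, 2008.
\bibitem{BP} J. M. Borwein and D. Preiss. A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions. \emph{Trans. Amer. Math. Soc.} 303 (1987), 517--527.
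\bibitem{BZ} J. M. Borwein and Q. J. Zhu. \emph{Techniques of Variational Analysis}. Springer, 2005.
\bibitem{CCE} G. Carlier, E. Chenchene and K. Eichinger. Wasserstein medians: robustness, PDE characterization and numerics. arXiv:2307.01765.
\bibitem{CE} G. Carlier and I. Ekeland. Matching for teams. \emph{Econom. Theory} 42 (2010), 397--418.
\bibitem{Gro} M. Gromov. Hyperbolic manifolds, groups and actions. In \emph{Riemann Surfaces and Related Topics}, Ann. of Math. Stud. 97, 1981, 183--213.
\bibitem{HLZ} B.-X. Han, D.-Y. Liu and Z.-N. Zhu. On the geometry of Wasserstein barycenter I. arXiv:2412.01190.
\bibitem{HL} S. F. Huckemann and A. Lytchak. Dense uniqueness and dense nonuniqueness of Fr\'echet means. arXiv:2610.11946.
\bibitem{Jaf} A. Q. Jaffe. Fr\'echet means in infinite dimensions. arXiv:2410.17214.
\bibitem{Kec} A. S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.
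\bibitem{KP} Y.-H. Kim and B. Pass. Wasserstein barycenters over Riemannian manifolds. \emph{Adv. Math.} 307 (2017), 640--683.
\bibitem{KP2} Y.-H. Kim and B. Pass. A canonical barycenter via Wasserstein regularization. arXiv:1703.09754.
\bibitem{KM} J.-L. Krivine and B. Maurey. Espaces de Banach stables. \emph{Israel J. Math.} 39 (1981), 273--295.
\bibitem{Kro} A. Kroshnin. Fr\'echet barycenters in the Monge--Kantorovich spaces. arXiv:1702.05740.
\bibitem{LGL} T. Le Gouic and J.-M. Loubes. Existence and consistency of Wasserstein barycenters. \emph{Probab. Theory Related Fields} 168 (2017), 901--917. arXiv:1506.04153.
\bibitem{MPZ} V. Masarotto, V. M. Panaretos and Y. Zemel. Procrustes metrics on covariance operators and optimal transportation of Gaussian processes. arXiv:1801.01990.
\bibitem{SP} L. V. Santoro and V. M. Panaretos. Large sample theory for Bures--Wasserstein barycentres. arXiv:2305.15592.
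\bibitem{Sch} C. Sch\"otz. Strong laws of large numbers for generalizations of Fr\'echet mean sets. arXiv:2012.12762.
\bibitem{Stu} K.-T. Sturm. Probability measures on metric spaces of nonpositive curvature. \emph{Contemp. Math.} 338 (2003), 357--390.
\bibitem{TVS} F. Tornabene, M. Veneroni and G. Savar\'e. Generalized Wasserstein barycenters. arXiv:2411.06838.
\bibitem{Vil} C. Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.
\end{thebibliography}

\end{document}
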